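# Cross-Component Registration Without a Common Shape

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Cross-component registration asks how the clocks of the components of a multivariate random curve are related. Its theory presumes that the components have the same shape. We remove this requirement. The components may have unrelated means and arbitrary variation of their own. They share a latent process of unrestricted rank, through unknown time-varying loadings and unknown nonlinear warps. For two components we determine exactly which warps are compatible with the cross-covariance. The warp is unique unless the latent process has a special symmetry, which we exclude under simple conditions. Our main result is that, under local regularity conditions, uniqueness already implies Lipschitz stability. The entire warp can therefore be estimated uniformly at the parametric rate, without assuming that it is differentiable and without a roughness penalty. Both conclusions hold on domains of any dimension and extend to several latent factors, each with its own warp. We also obtain a functional limit distribution, and identifiability under unknown nonlinear links.

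KEY WORDS: Cross-covariance; Identifiability; Latent process; Multivariate functional data; Time warping; Weighted composition operator.

## 1. Introduction

The components of multivariate functional data often run on different schedules. Legs grow before the trunk does, and activity in one brain area precedes activity in another. Carroll, Müller and Kneip (2021) proposed to treat such time relations as population parameters. When the components are shifted copies of one subject-specific curve, they estimate the shifts at the rate $n^{-1/2}$, and they pose the nonlinear case as a problem. Carroll and Müller (2023) allow nonlinear warps when every curve is a multiple of a warped version of a single deterministic template; see also Arribas-Gil and López-Pintado (2026). Both approaches need a common shape. The second also needs amplitude variation of rank one, the setting in which Chakraborty and Panaretos (2021) identify subject-specific warps.

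Most multivariate curves do not have a common shape. Their components are measured in different units, respond to a shared cause with a strength that changes over time, and vary for reasons of their own. It is then unclear whether the data define a time relation at all, since a delay might be imitated by a changing response.

Models with shared and component-specific variation are in wide use. Gokcen et al. (2022) fit constant delays with constant loadings and parametric Gaussian factors. Roy, Schaich Borg and Dunson (2021) give a Bayesian model with constant loadings and a nonlinear warp. Bong et al. (2021) study lead–lag dependence with time-varying loadings, and Vu, Zammit-Mangion and Cressie (2022) deform stationary models to obtain asymmetric cross-covariances. Identifiability has been shown for lags in parametric covariance families (Mu et al., 2024). It has also been shown for delays and dilations under constant mixing, temporally independent sources and white Gaussian noise (Heurtebise et al., 2025). We are not aware of an identification result in which the latent covariance, the loadings, the warps and the component-specific processes are all nonparametric.

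We give a necessary and sufficient condition in this setting, and show that the same condition yields the parametric rate. The guiding idea is to align two components by making their cross-covariance positive semidefinite.

Section 2 introduces the model. Sections 3 and 4 describe bivariate and general registration, and Section 5 gives examples. The theorems are collected in Section 6 and proved in the Appendix.

## 2. A Shared-Variation Model for Multivariate Time Relations

Let $\mathcal T$ be the cube $[0,1]^m$ or the torus $(\mathbb R/\mathbb Z)^m$. Curves correspond to $m=1$ and images to $m>1$. A *warp* is a homeomorphism of $\mathcal T$. Component $j$ takes values in $\mathbb R^{q_j}$, and

$$X_j(t)=\mu_j(t)+A_j(t)\,Z\{\psi_j(t)\}+U_j(t),\qquad j=1,\dots,p. \tag{1}$$

Everything on the right is unknown. By a *model* we mean a specification with the following two properties.

**(M1)** The processes $Z,U_1,\dots,U_p$ are centered, square integrable and mutually uncorrelated. The process $Z$ is $\mathbb R^d$-valued and mean-square continuous. Its covariance $K(u,v)=E\{Z(u)Z(v)^\top\}$ is nonsingular when $u=v$.

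**(M2)** Each $\psi_j$ is a warp. Each $A_j(t)$ is a $q_j\times d$ matrix of rank $d$, continuous in $t$.

For scalar curves, $q_j=d=1$. The number $d$ is the dimension of the latent state at one time, and $Z$ may have infinitely many principal components. The $U_j$ may be larger, smoother or rougher than $Z$. Subject-specific warping of the latent curve is part of the law of $Z$.

The targets are the pairwise warps $\tau_{jk}=\psi_k^{-1}\circ\psi_j$. Time $s$ in component $j$ corresponds to time $\tau_{jk}(s)$ in component $k$.

The usual criteria do not recover these maps. The distance $E\{X_1(s)-X_2(t)\}^2$ involves the unrestricted functions $\mu_2(t)$ and $\operatorname{var}U_2(t)$. For differentiable $Z$, the correlation of $X_1(s)$ and $X_2(t)$ does not peak at $t=\tau_{12}(s)$ if the signal-to-noise ratio of $X_2$ has nonzero slope there.

## 3. Bivariate Cross-Component Registration

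### 3.1 Registration by Positive Definiteness

Let $p=2$. We measure latent time on the clock of the second component, so that $\psi_2=\mathrm{id}$ and $\psi_1=\tau$. The cross-covariance is

$$C(s,t)=\operatorname{cov}\{X_1(s),X_2(t)\}=A_1(s)K\{\tau(s),t\}A_2(t)^\top. \tag{2}$$

For scalar curves put $b(s)=A_1(s)/A_2\{\tau(s)\}$. Then $C\{s,\tau(s')\}b(s')$ is a *covariance kernel*, that is, symmetric and positive semidefinite. Symmetry alone gives equations free of the loadings, as in Kolmogorov's cycle criterion for reversible chains. For an increasing warp of $[0,1]$, for instance, $t=\tau(s)$ solves

$$C(s,0)\,C(0,1)\,C(1,t)=C(s,1)\,C(1,0)\,C(0,t).$$

To describe when positive definiteness singles out $\tau$, let $H_u$ be the span of the coordinates of $Z(u)$, with inner product $\langle x,y\rangle=E(xy)$. Let $H^0$ be the algebraic span of all the $H_u$, and $H$ its closure. For $N\subset\mathcal T$, let $H(N)$ be the closed span of the $H_u$ with $u\in N$.

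**Definition.** A warp $g$ is a *positive symmetry* of $Z$ if there is a bounded positive self-adjoint operator $Q$ on $H$, with bounded inverse, such that $QH_u=H_{g(u)}$ for all $u$. The process $Z$ is *rigid* if its only positive symmetry is the identity.

Rigidity depends only on $K$. On the reproducing kernel space of $K$, such a $Q$ is a weighted composition operator. Hermitian operators of this type have been studied on spaces of analytic functions (Cowen and Ko, 2010; Bourdon and Shang, 2011). On $L^2$ spaces the positive ones are multiplication operators (Budzyński et al., 2013).

### 3.2 Estimation of the Pairwise Warp

Let $\hat C$ estimate $C$ from $n$ independent subjects, and take $d$ as known. Let $\Theta_R$ be the class of models with this $d$, with $K(u,u)=I$ and with $\|A_j\|_\infty\le R$. After its latent process is standardized, the true model lies in $\Theta_R$ whenever $R^2\ge\max_j\sup_t\|\operatorname{var}X_j(t)\|$. We fix such an $R$.

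Choose a model in $\Theta_R$ whose cross-covariance $\tilde C$ minimizes

$$\|\hat C-\tilde C\|_\infty \tag{3}$$

to within $1/n$, and let $\hat\tau$ be its warp. The choice can be made measurable by using a countable dense set of cross-covariances. The candidates are subject to no smoothness constraint.

For scalar curves on $[0,1]$ with increasing $\tau$, two least squares steps give an estimator with a Gaussian limit. Fix the grid $s_i=i2^{-N}$, $0\le i\le2^N$. First let $(\check t_i,\check b_i)_i$ minimize

$$\sum_{i,l}\{\hat C(s_i,t_l)b_l-\hat C(s_l,t_i)b_i\}^2, \tag{4}$$

subject to $t_0=0$, $t_{2^N}=1$, $b_0=1$, and $|t_i-\hat\tau(s_i)|\le n^{-1/4}$ for $0<i<2^N$. Then let $\check\tau(s)$ be the $t$-coordinate of a minimizer of

$$\sum_i\{\hat C(s_i,t)b-\hat C(s,\check t_i)\check b_i\}^2,\qquad b\in\mathbb R,\quad |t-\hat\tau(s)|\le n^{-1/4}. \tag{5}$$

## 4. General Cross-Component Registration

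*More than two components.* For increasing warps of $[0,1]$, Carroll and Müller (2023) fix the latent clock by requiring $p^{-1}\sum_k\psi_k^{-1}=\mathrm{id}$. Then $\psi_j=p^{-1}\sum_k\tau_{jk}$. The global warps are thus averages of pairwise warps and inherit their rates.

*Several time relations at once.* One shared factor may lead in the first component while another leads in the second. We then use

$$\begin{aligned}X_1(s)&=\mu_1(s)+A_1(s)\big(Z_1\{\tau_1(s)\},\dots,Z_d\{\tau_d(s)\}\big)^\top+U_1(s),\\ X_2(t)&=\mu_2(t)+A_2(t)Z(t)+U_2(t).\end{aligned} \tag{6}$$

Here (M1) and (M2) are retained, and the scalar processes $Z_1,\dots,Z_d$ are mutually uncorrelated. The warps $\tau_r$ may cross or coincide. The factors may be Gaussian and may have equal covariances. This is a nonparametric counterpart of the models of Gokcen et al. (2022) and Heurtebise et al. (2025).

*Nonlinear links.* For real-valued components we also consider

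$$X_1(s)=F_1[s,Z\{\tau(s)\}]+U_1(s),\qquad X_2(t)=F_2\{t,Z(t)\}+U_2(t). \tag{7}$$

In place of (M1) and (M2), we assume that $\tau$ is a warp and that $Z,U_1,U_2$ are independent. The process $Z$ takes values in a standard Borel space, and each $F_j(t,\cdot)$ is bounded, measurable and injective. The links and all three laws are unknown.

## 5. Examples

*Growth curves.* Suppose that $X_j(t)=a_j(t)Y_j\{\psi_j(t)\}+e_j(t)$. The $Y_j$ are independent and identically distributed given a subject effect $V$, and the $e_j$ are independent of each other and of everything else. This has the form (1) with $Z(u)=E\{Y_j(u)\mid V\}-EY_j(u)$. Each $Y_j$ may contain both a subject's clock and a random timing error of its own. When the curves are velocities, the chain-rule factor $\psi_j'$ is absorbed by the loading.

*Latent stages.* Let $V(u)\in\{0,\dots,d\}$ be a stage of development. Suppose the components are independent given the path of $V$, and that the conditional law of measurement $j$ at time $t$ depends only on $j$, $t$ and $V\{\psi_j(t)\}$. The measurements may be counts, categories or images. Any square integrable feature vectors of the measurements then have the form (1), with $Z$ the vector of centered indicators of the stages $1,\dots,d$. Here $A_j(t)$ has rank $d$ when the stage-specific feature means are affinely independent.

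*A process that is not rigid.* Let $Z(u)=(1-u)\zeta_0+u\zeta_1$ with orthonormal $\zeta_0,\zeta_1$. For $\lambda>0$, the operator $Q=\operatorname{diag}(1,\lambda)$ gives the positive symmetry $g(u)=\lambda u/(1-u+\lambda u)$. This process is perfectly predictable, and $K(0,1)=0$. Theorem 2 shows that both features are unavoidable.

## 6. Theoretical Results

We begin with the set of warps that the cross-covariance leaves possible.

**Theorem 1.** *Let $p=2$. The warps of the models with cross-covariance (2) are exactly the maps $g\circ\tau$, where $g$ is a positive symmetry of $Z$. Hence $C$ determines $\tau$ if and only if $Z$ is rigid. If $Z$ is not rigid, there are two Gaussian models with different warps and the same law of $(X_1,X_2)$, one of which has the given $K,A_1,A_2,\tau$.*

To check rigidity, we assume that the latent process distinguishes different times.

**(P1)** $H_u\ne H_v$ whenever $u\ne v$.

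For $d=1$, this says that $Z(u)$ and $Z(v)$ are not perfectly correlated. Some such condition is needed: if $Z$ has rank one, the loadings can absorb any warp.

**Theorem 2.** *Assume (P1). Let $g$ be a positive symmetry with $g(u)\ne u$. As $k\to\pm\infty$, the iterates $g^k(u)$ converge to distinct fixed points $u_\pm$ of $g$. Moreover $\det K(u_-,u_+)=0$, and $H_u\subset H(N)$ for every neighborhood $N$ of $u_-$ or of $u_+$. In particular, $Z$ is rigid under either of these conditions:*

*(a) $C(s,t)$ has rank $d$ for all $s,t$;*

*(b) whenever $u\ne v$, some neighborhood $N$ of $v$ satisfies $H_u\not\subset H(N)$.*

For scalar curves, (a) says that the cross-covariance has no zeros. Condition (b) says that observing $Z$ arbitrarily near one time does not predict it without error at another. It holds for every Matérn process, since the reproducing kernel space contains smooth bump functions. A nontrivial shift of the torus has no fixed point, so (P1) alone identifies a periodic shift among all periodic shifts.

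For estimation we need two local conditions. For $\eta=(\xi,\Omega)\in\mathbb R^m\times\mathbb R^{d\times d}$, write

$$J(u,v)\eta=\partial_2K(u,v)[\xi]+K(u,v)\Omega,$$

where $\partial_2K[\xi]$ is the derivative in the second argument in the direction $\xi$.

**(P2)** $K$ is Lipschitz on $\mathcal T^2$ and continuously differentiable off the diagonal.

**(P3)** For each $v$, the equations $J(u,v)\eta=0$, $u\ne v$, imply $\eta=0$. If $\mathcal T=[0,1]$, $v$ is an endpoint and $K(v,\cdot)\in C^1[0,1]$, the equation with $u=v$ may be added.

These conditions cover both smooth and rough processes.

- Let $Z$ be continuously differentiable in mean square. Then (P2) holds, and the equations in (P3) say that $\partial Z(v)[\xi]+\Omega^\top Z(v)=0$. So (P3) holds unless a directional derivative of $Z$ at some $v$ is a linear function of $Z(v)$.
- Let $\mathcal T=[0,1]$, let $K$ be $C^1$ on $\{u\le v\}$, and let $\partial_2K$ jump across the diagonal at every point. Letting $u\to v$ from both sides gives $\xi=0$ and then $\Omega=0$. At an endpoint the added equation supplies the missing side. The Ornstein–Uhlenbeck process is an example.

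For fully observed curves we use the following sampling condition.

**(A1)** For some $\alpha>0$, $|X_j(s)-X_j(t)|\le\Lambda|s-t|^\alpha$, where $E\Lambda^4<\infty$ and $E|X_j(0)|^4<\infty$. The estimate $\hat C$ is the sample cross-covariance.

The next theorem is our main result.

**Theorem 3.** *Let $p=2$, assume (P1)–(P3), and let $Z$ be rigid. For every $R$ there is a constant $L$, depending only on $R$ and the true model, such that every model in $\Theta_R$ satisfies*

$$\|\tilde\tau-\tau\|_\infty\le L\,\|\tilde C-C\|_\infty. \tag{8}$$

*Consequently $\|\hat\tau-\tau\|_\infty\le L(2\|\hat C-C\|_\infty+1/n)$, and under (A1),*

$$\|\hat\tau-\tau\|_\infty=O_p(n^{-1/2}).$$

Under (P1)–(P3) and (A1) there are thus only two possibilities. Either the cross-covariance does not determine the warp, or the whole warp is estimable at the parametric rate. For discrete and noisy measurements, $\hat\tau$ inherits the uniform rate of whichever smoother is used for $\hat C$.

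The rate cannot be improved in general. Take independent standard normal $\zeta_0,\zeta_1,\zeta_2$ and set

$$Z(u)=\zeta_0+\zeta_1u,\quad A_j=1,\quad U_1(s)=\zeta_2s(1-s),\quad U_2=0,\quad \tau(s)=s+\theta s(1-s),$$

with $|\theta|<1$. All the assumptions hold. A subject's data are equivalent to $(\zeta_0,\zeta_1,\theta\zeta_1+\zeta_2)$, which is a Gaussian regression with slope $\theta$.

**Theorem 4.** *Let the curves be scalar, $\mathcal T=[0,1]$, $\tau$ increasing and $K\in C^1([0,1]^2)$. Assume the conditions of Theorem 3, including (A1). For every sufficiently large fixed $N$ and every compact $\mathcal I\subset(0,1)$, the process $\sqrt n(\check\tau-\tau)$ converges weakly in $\ell^\infty(\mathcal I)$ to a centered Gaussian process with continuous paths.*

We turn to the models of Section 4.

**Theorem 5.** *(a) In model (1) with $p\ge3$, condition (P1) alone implies that the cross-covariances determine all the $\tau_{jk}$.*

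*(b) In model (6), let each $Z_r$ be rigid. Then $C$ determines $d$ and, up to order, $\tau_1,\dots,\tau_d$. If each $Z_r$ also satisfies (P1)–(P3), there is a constant $L$ such that*

$$\min_\pi\max_r\|\tilde\tau_{\pi(r)}-\tau_r\|_\infty\le L\|\tilde C-C\|_\infty$$

*for all models (6) that obey the constraints defining $\Theta_R$. Here $\pi$ runs over permutations. Under (A1), minimizing (3) over these models estimates all $d$ warps at the rate $n^{-1/2}$.*

Part (a) is a functional form of the three-indicator argument of factor analysis (Anderson and Rubin, 1956).

**Theorem 6.** *In model (7), suppose that $Z(u)$ and $Z(v)$ generate different $\sigma$-fields, modulo null sets, whenever $u\ne v$. Then the laws of the pairs $\{X_1(s),X_2(t)\}$ determine $\tau$.*

The proof adapts the argument by zeros of characteristic functions of Gassiat, Le Corff and Lehéricy (2022).

Finally, Carroll, Müller and Kneip (2021) shift a window inside a larger interval, so that the ends of the window are free. In that setting we have a local result.

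**Proposition 1.** *Let the curves be scalar, $\mathcal T=[0,1]$ and $K\in C^1([0,1]^2)$. Let $X_1$ be observed on a compact interval $\mathcal I$, and allow all continuous injections $\mathcal I\to\mathcal T$ as warps. Suppose that the restriction of $K$ to $\tau(\mathcal I)^2$ satisfies (P3), and that on no subinterval of $\tau(\mathcal I)$ does it have the form*

$$K(u,v)=a(u)a(v)\,\Phi\{\theta(u)+\theta(v)\},\qquad\theta\text{ strictly monotone}. \tag{9}$$

*Then there are $\delta,L>0$ such that (8) holds for all models in $\Theta_R$ with $\|\tilde\tau-\tau\|_\infty\le\delta$.*

The squared exponential kernel has the form (9), and for it the conclusion fails. Indeed,

$$e^{-(s+c-t)^2}=e^{-c^2-2cs}\,e^{-(s-t)^2}\,e^{2ct},$$

so a shift with free ends is exactly imitated by exponential loadings.

## 7. Concluding Remarks

Time relations between components do not require a common shape. They are determined by how the components covary within subjects, apart from the exceptions described in Theorems 1 and 2. The parametric rate known for shifts persists for entire nonlinear warps.

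Several limitations remain. The constant $L$ comes from a compactness argument and is not explicit. Criterion (3) is not convex, and we have not studied its computation or its finite sample behavior. The rates obtained from (8) for sparse designs need not be optimal. Theorem 6 gives no rate, and for windows with free ends our result is only local.

## Appendix: Proofs

Operators act on random vectors coordinatewise. We write $A^+=(A^\top A)^{-1}A^\top$, and often $gu$ for $g(u)$. A tilde marks a competing model.

### A.1 Identifiability

The first lemma uses a device from the theory of symmetrizable operators (Lax, 1954).

**Lemma 1.** *Let $g$ be a warp and $Q$ a symmetric nonnegative linear bijection of $H^0$ with $QH_u=H_{gu}$. If the restrictions of $Q$ and $Q^{-1}$ to every $H_u$ have norm at most $M$, then $g$ is a positive symmetry.*

*Proof.* A unit vector $x\in H^0$ is a finite sum of elements of the spaces $H_u$, so $\|Q^kx\|\le c_xM^k$. Symmetry gives $\|Q^kx\|^2=\langle x,Q^{2k}x\rangle\le\|Q^{2k}x\|$. Iterating,

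$$\|Qx\|\le(c_xM^{2^l})^{2^{-l}}\to M .$$

The same holds for $Q^{-1}$, so both operators extend boundedly to $H$. ∎

**Proof of Theorem 1.** For finitely supported $f:\mathcal T\to\mathbb R^{q_j}$, put $\mathsf A_jf=\sum_tf(t)^\top A_j(t)Z(\psi_jt)$. By (M2), $\mathsf A_j$ maps onto $H^0$. If a second model has the same cross-covariance, then

$$\langle\mathsf A_1f,\mathsf A_2h\rangle=\langle\tilde{\mathsf A}_1f,\tilde{\mathsf A}_2h\rangle\quad\text{for all }f,h.$$

The left side vanishes for all $h$ exactly when $\mathsf A_1f=0$. So $\mathsf A_1$ and $\tilde{\mathsf A}_1$ have the same kernel, and likewise for $j=2$. Hence $S_j\mathsf A_j=\tilde{\mathsf A}_j$ defines linear bijections $S_j:H^0\to\tilde H^0$ with

$$\langle S_1x,S_2y\rangle=\langle x,y\rangle,\qquad S_jH_{\psi_jt}=\tilde H_{\tilde\psi_jt}. \tag{10}$$

Explicitly, $S_jZ(\psi_jt)=A_j(t)^+\tilde A_j(t)\tilde Z(\tilde\psi_jt)$. By continuity and compactness, $S_j$ is bounded on the spaces $H_u$ uniformly in $u$. The same holds for $S_j^{-1}$ on the spaces $\tilde H_u$.

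Put $Q=S_2^{-1}S_1$. By (10), $\langle x,Qy\rangle=\langle S_1x,S_1y\rangle$ and $QH_{\tau s}=H_{\tilde\tau s}$. Lemma 1 shows that $\tilde\tau\circ\tau^{-1}$ is a positive symmetry.

Conversely, let $g$ be a positive symmetry with operator $Q$. Then $QZ(u)=W(u)^\top Z(gu)$ for a continuous invertible matrix function $W$. Set

$$\tilde Z=Q^{-1/2}Z,\qquad\tilde\tau=g\circ\tau,\qquad\tilde A_1(s)=A_1(s)W(\tau s)^\top,\qquad\tilde A_2=A_2 .$$

The shared parts of the two components become $A_1(s)Q^{1/2}Z(\tau s)$ and $A_2(t)Q^{-1/2}Z(t)$. Their cross-covariance is $C$.

For the last assertion, take all processes Gaussian and all means zero. In each model, give $U_j$ the covariance that the shared part of component $j$ has in the other model. The full covariances of $(X_1,X_2)$ then agree. ∎

**Proof of Theorem 2.** In the $d$th exterior power of $H$, let $x_v$ be the normalization of $Z_1(v)\wedge\dots\wedge Z_d(v)$. Then $\langle x_u,x_v\rangle$ is a positive multiple of $\det K(u,v)$. The map $v\mapsto x_v$ is continuous, and by (P1) the line through $x_v$ determines $v$. The operator $\bar Q=\wedge^dQ$ is bounded, positive and invertible, and $\bar Qx_v$ is a multiple of $x_{gv}$.

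Let $\nu$ be the spectral measure of $\bar Q$ at $x_u$, and let $\lambda_-\le\lambda_+$ be the extreme points of its support. If these were equal, $x_u$ would be an eigenvector and $gu=u$. So $\lambda_-<\lambda_+$.

The unit vectors $y_k=\bar Q^kx_u/\|\bar Q^kx_u\|=\pm x_{g^ku}$ lie in a compact set. In $L^2(\nu)$ they are the functions $\lambda^k/\|\lambda^k\|$. For each $\epsilon>0$, their norm on $\{\lambda\le\lambda_+-\epsilon\}$ tends to zero as $k\to\infty$. Every limit point is therefore a nonnegative unit vector supported at $\lambda_+$, and there is at most one such vector.

It follows that $y_k$ converges, so $g^ku\to u_+$, where $x_{u_+}$ is an eigenvector for $\lambda_+$. In the same way $g^{-k}u\to u_-$, where $x_{u_-}$ is an eigenvector for $\lambda_-$. The limits are fixed points of $g$. The two eigenvectors are orthogonal, so $u_-\ne u_+$ and $\det K(u_-,u_+)=0$.

The spectrum of $Q$ is a compact subset of $(0,\infty)$. For each $k$, the constant $1$ is a uniform limit there of polynomials divisible by $\lambda^k$. Hence $H_u\subset H(\{g^lu:l\ge k\})$, and the set on the right lies in any given neighborhood of $u_+$ for large $k$. Using $Q^{-1}$ gives the statement for $u_-$.

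Condition (a) makes every $K(u,v)$ nonsingular, and (b) contradicts the inclusion just proved. Either one therefore implies rigidity. ∎

### A.2 Stability

Lemmas 2–4 assume that $Z$ is rigid and satisfies (P1)–(P3). Limits of warps need not be functions, so we first extend uniqueness to relations.

**Lemma 2.** *Let $\mathcal R$ be a set of triples $z=(v,v',W)\in\mathcal T\times\mathcal T\times GL_d$ on which $W$ and $W^{-1}$ are bounded, and on which $v$ and $v'$ each take every value in $\mathcal T$. Suppose that $(z_1,z_2)\mapsto K(v_1,v_2')W_2$ is a covariance kernel on $\mathcal R$. Then $v'=v$ on $\mathcal R$, and $W=W(v)$ is a continuous function of $v$. Moreover $QZ(v)=W(v)^\top Z(v)$ for a bounded, positive, boundedly invertible operator $Q$.*

*Proof.* Passing to the closure, we may assume that $\mathcal R$ is compact. Put $Y(z)=W^\top Z(v')$. Symmetry of the kernel says that

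$$E\{Z(v_1)Y(z_2)^\top\}=E\{Y(z_1)Z(v_2)^\top\}.$$

If $\sum_ic_i^\top Z(v_i)=0$, it follows that $\sum_ic_i^\top Y(z_i)$ is orthogonal to $H^0$, and so is zero. Hence $QZ(v)=Y(z)$ defines a symmetric nonnegative operator on $H^0$. It is onto, and by symmetry it is therefore injective.

Since $QH_v=H_{v'}$, condition (P1) shows that $v'=g(v)$ for a bijection $g$, and then $W$ is also a function of $v$. Both functions are continuous because their joint graph is compact. Lemma 1 applies, and rigidity gives $g=\mathrm{id}$. ∎

The next lemma shows that an infinitesimal ambiguity would integrate to an exact one. This is why no further curvature assumption is needed.

**Lemma 3.** *Let $\eta=(\xi,\Omega)$ be a continuous function on $\mathcal T$. On the cube, assume that $\xi_i(v)=0$ when $v_i\in\{0,1\}$. If*

$$J(u,v)\eta(v)=\{J(v,u)\eta(u)\}^\top\qquad(u\ne v), \tag{11}$$

*then $\xi=0$.*

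*Proof.* Consider solutions of

$$\gamma'=\xi(\gamma),\qquad B'=\Omega(\gamma)B,\qquad B(0)=I.$$

By Peano's theorem there is a solution, defined for all times, with $\gamma$ passing through any given point at any given time. On the cube, first extend $\xi$ to $\mathbb R^m$ by nearest-point projection. Then $\xi_i(v)=0$ whenever $v_i\notin(0,1)$, so $\gamma$ stays in the cube. We do not need uniqueness of solutions.

Fix $\rho>0$ and two solutions. The function

$$F(r)=B_1(r)^\top K\{\gamma_1(r),\gamma_2(\rho-r)\}B_2(\rho-r),\qquad0\le r\le\rho,$$

is Lipschitz. Write $u=\gamma_1(r)$ and $v=\gamma_2(\rho-r)$. Where $u\ne v$,

$$F'(r)=B_1(r)^\top\big[\{J(v,u)\eta(u)\}^\top-J(u,v)\eta(v)\big]B_2(\rho-r)=0. \tag{12}$$

At a non-isolated point of the set $\{r:u=v\}$ the two velocities agree. Thus $\xi(u)=-\xi(u)$, so $\xi(u)=0$. Since $K$ is Lipschitz, the middle factor of $F$ has derivative zero there. Letting $v\to u$ in (11), with $\partial_2K$ bounded, gives $K(u,u)\Omega(u)=\Omega(u)^\top K(u,u)$. So again $F'(r)=0$. The isolated points are countable, and hence $F$ is constant.

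The identity $F(0)=F(\rho/2)$ reads

$$K\{\gamma_1(0),\gamma_2(\rho)\}B_2(\rho)=B_1(\rho/2)^\top K\{\gamma_1(\rho/2),\gamma_2(\rho/2)\}B_2(\rho/2).$$

The right side is a covariance kernel on the set of solutions. Lemma 2 therefore applies to the set of all triples $(\gamma(0),\gamma(\rho),B(\rho))$, and gives $\gamma(\rho)=\gamma(0)$. As $\rho$ is arbitrary, every solution $\gamma$ is constant. Thus $\xi=0$. ∎

**Lemma 4.** *For every $R'$ there is an $L'$ such that*

$$\|g-\mathrm{id}\|_\infty\le L'\sup_{u,v}\|K(u,gv)W(v)-M(u,v)\|$$

*for all warps $g$, all matrix functions $W$ with $\|W^{\pm1}\|_\infty\le R'$, and all covariance kernels $M$.*

*Proof.* Otherwise there are $g_k,W_k,M_k$ for which the supremum $\epsilon_k$ satisfies $\|g_k-\mathrm{id}\|_\infty>k\epsilon_k$. In particular $\epsilon_k\to0$. We pass to subsequences freely.

*Step 1: convergence.* The closures of the sets $\{(v,g_kv,W_k(v)):v\in\mathcal T\}$ lie in one compact space, so we may assume that they converge in the Hausdorff metric. The limit satisfies the hypotheses of Lemma 2. Hence $g_k\to\mathrm{id}$ and $W_k\to W_\infty$ uniformly. Also $K_*(u,v)=K(u,v)W_\infty(v)$ is the covariance of $Z_*=Q^{1/2}Z$, where $Q$ preserves every $H_u$.

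The process $Z_*$ satisfies (P1). It is rigid, because if $Q_*$ realizes a positive symmetry of $Z_*$, then $Q^{1/2}Q_*Q^{1/2}$ realizes the same symmetry of $Z$. Symmetry of $K_*$ gives

$$W_\infty(v)=K(u,v)^{-1}W_\infty(u)^\top K(u,v)$$

for $u$ near $v$. Taking $u\ne v$ shows that $W_\infty$ is $C^1$, so $K_*$ satisfies (P2). It satisfies (P3) because

$$J_*(u,v)(\xi,\Omega)=\big[J(u,v)\big(\xi,\{\partial W_\infty[\xi]+W_\infty\Omega\}W_\infty^{-1}\big)\big]W_\infty,$$

with $W_\infty$ evaluated at $v$. Replacing $K$ by $K_*$ and $W_k(v)$ by $W_\infty(g_kv)^{-1}W_k(v)$, we may assume that $W_k\to I$ uniformly.

*Step 2: linearization.* Let $\mathcal N$ be the closed linear space of bounded matrix functions $V$ with $K(u,v)V(v)=V(u)^\top K(u,v)$ for all $u,v$. It contains $I$, so $\Delta_k=\operatorname{dist}(W_k,\mathcal N)\to0$. Choose $V_k\in\mathcal N$ with $\|W_k-V_k\|_\infty\le2\Delta_k$, and set

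$$\delta_k=\|g_k-\mathrm{id}\|_\infty+\Delta_k,\qquad\eta_k=(\xi_k,\Omega_k)=\delta_k^{-1}(g_k-\mathrm{id},\,W_k-V_k).$$

On the torus we use the shortest lift of $g_k-\mathrm{id}$. The $\eta_k$ are uniformly bounded, and $\|\xi_k\|_\infty+\operatorname{dist}(\Omega_k,\mathcal N)=1$.

Uniformly on compact sets off the diagonal,

$$K(u,g_kv)W_k(v)=K(u,v)V_k(v)+\delta_k\{J(u,v)\eta_k(v)+o(1)\}.$$

The kernels $M_k$ and $K(u,v)V_k(v)$ are symmetric, and $\epsilon_k/\delta_k\to0$. Hence, uniformly on the same sets,

$$J(u,v)\eta_k(v)-\{J(v,u)\eta_k(u)\}^\top\to0. \tag{13}$$

If $u$ is an endpoint as in the second sentence of (P3), then $g_ku=u$ for large $k$. In that case (13) holds uniformly over all $v$, with $J(v,u)\eta_k(u)$ read as $K(v,u)\Omega_k(u)$.

By (P3), each point of $\mathcal T$ has a closed neighborhood and a finite set of anchor points $u$ with two properties. First, (13) is uniform over $v$ in the neighborhood for each anchor. Second, the map $\eta\mapsto(J(u,v)\eta)_u$ has a left inverse that is continuous in $v$ there.

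Cover $\mathcal T$ by finitely many such neighborhoods, and assume that $\eta_k$ converges at all their anchors. Solving (13) for $\eta_k(v)$ shows that $\eta_k$ converges uniformly to a continuous function $\eta=(\xi,\Omega)$. This limit satisfies (11) and $\|\xi\|_\infty+\operatorname{dist}(\Omega,\mathcal N)=1$. If $\xi$ were zero, (11) would give $\Omega\in\mathcal N$. So $\xi\ne0$.

*Step 3: contradiction.* A homeomorphism of the cube preserves its boundary. If $v$ is in the relative interior of a facet, then $g_kv$ lies in the same facet for large $k$. So $\xi$ satisfies the boundary condition of Lemma 3, first at such points and then on the whole boundary by continuity. On the torus there is no condition to check. Lemma 3 gives $\xi=0$, a contradiction. ∎

**Proof of Theorem 3.** Let $\epsilon=\|\tilde C-C\|_\infty$. Since $\mathcal T$ is bounded, we may assume that $\epsilon$ is small. All constants below depend only on $R$ and the true model.

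Put $D_j=A_j^+\tilde A_j$. These matrices and $\tilde K$ are bounded, and

$$K(\tau s,t)=D_1(s)\tilde K(\tilde\tau s,t)D_2(t)^\top+O(\epsilon). \tag{14}$$

Taking $t=\tau s$ shows that $D_1$ and $D_2$ have bounded inverses. Set

$$g=\tilde\tau\circ\tau^{-1},\qquad a=D_1\circ\tau^{-1},\qquad W(v)=D_2(gv)^{-\top}a(v)^\top.$$

Then (14) gives

$$K(u,gv)W(v)=a(u)\tilde K(gu,gv)a(v)^\top+O(\epsilon).$$

The first term on the right is a covariance kernel. Since $\|g-\mathrm{id}\|_\infty=\|\tilde\tau-\tau\|_\infty$, Lemma 4 proves (8). The bound for $\hat\tau$ follows from the triangle inequality.

By Jain and Marcus (1975), a random Hölder function on a cube or torus obeys the central limit theorem in the uniform norm if its Hölder constant and its value at one point are square integrable. Under (A1) this applies to $X_1$, $X_2$ and $X_1(s)X_2(t)^\top$. So $\sqrt n(\hat C-C)$ converges weakly in the uniform norm to a continuous centered Gaussian process, which gives the rate. ∎

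**Proof of Proposition 1.** Otherwise there are models with $\|\tilde\tau_k-\tau\|_\infty\to0$ and $\|\tilde\tau_k-\tau\|_\infty>k\|\tilde C_k-C\|_\infty$. Define $g_k$ and $W_k$ on $\tau(\mathcal I)$ as in the last proof. Since $K(v,g_kv)$ is bounded away from zero, (14) shows that $W_k^{\pm1}$ is bounded.

Approximate symmetry gives $K(u,v)\{W_k(v)-W_k(u)\}\to0$ uniformly. As $K$ is positive near the diagonal, a subsequence of $W_k$ converges uniformly to a nonzero constant, which we divide out. Step 2 of Lemma 4 uses neither rigidity nor (P1). It yields a continuous solution of (11) on $\tau(\mathcal I)$ with $\xi\ne0$.

On an open interval where $\xi$ has no zero, an integral curve $\gamma$ is strictly monotone. The calculation (12) shows that $B(r)K\{\gamma(r),\gamma(r')\}B(r')$ depends only on $r+r'$. This is (9) with $\theta=\gamma^{-1}$ and $a=1/(B\circ\theta)$, a contradiction. ∎

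### A.3 The Limit Distribution

**Proof of Theorem 4.** Put $u_i=\tau(s_i)$ and $\hat K(\tau s,t)=\hat C(s,t)/\{A_1(s)A_2(t)\}$. Substitute $b=\kappa wA_1(s)/A_2(t)$, where $\kappa=A_2(0)/A_1(0)$. The residuals in (4) become

$$\kappa A_1(s_i)A_1(s_l)\{\hat K(u_i,t_l)w_l-\hat K(u_l,t_i)w_i\},$$

and those in (5) change in the same way. When $\hat K=K$, the residuals are $C^1$ in the parameters and vanish at $t_i=u_i$, $w_i=1$, $t=\tau(s)$, $w=1$.

We first show that both Jacobians are injective there for large $N$. The grids $\{u_i\}$ are nested and their union is dense. By (P3) and compactness there is an $N_0$ such that $\eta\mapsto(J(u_i,v)\eta)_i$ is injective for all $v$ when $N\ge N_0$. This settles (5).

A null vector of the Jacobian of (4) is a solution of (11) on the grid with $\xi(0)=\xi(1)=\Omega(0)=0$. Let $\mathcal E$ be the space of functions whose value at $v$ is the least squares solution of $J(u,v)\eta(v)=J(v,u)y_u$, where $u$ runs over the grid of level $N_0$ and the vectors $y_u$ are arbitrary. This is a finite-dimensional space of continuous functions. Every null vector at a level $N\ge N_0$ is the restriction of an element of $\mathcal E$.

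Let $\mathcal E_N$ consist of the elements of $\mathcal E$ that restrict to null vectors at level $N$. These subspaces decrease. An element of their intersection satisfies (11) everywhere, so $\xi=0$ by Lemma 3. Then $K(u,v)\{\Omega(v)-\Omega(u)\}=0$, so $\Omega$ is constant and hence zero. Thus $\mathcal E_N=\{0\}$ for large $N$. Fix such an $N$.

Now take any deterministic sequence of continuous $\hat K$ with $\sqrt n(\hat K-K)\to G$ uniformly. Theorem 3 gives $\|\hat\tau-\tau\|_\infty=O(n^{-1/2})$. The constraints in (4) force $\check t_i\to u_i$. The $\check w_i$ solve a linear least squares problem whose limiting design is injective. So minimizers exist for large $n$, and $\check w_i\to1$.

Write $\vartheta$ for the free parameters, $\vartheta_0$ for their true value and $\mathbf J$ for the Jacobian. Comparing the criterion with its value at $\vartheta_0$ gives $\check\vartheta-\vartheta_0=O(n^{-1/2})$. At $\vartheta_0+n^{-1/2}h$, the criterion multiplied by $n$ converges locally uniformly to $|\mathbf Jh+\mathbf e(G)|^2$, where $\mathbf e$ is a bounded linear map. Bounded sets of $h$ are eventually feasible. Hence

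$$\sqrt n(\check\vartheta-\vartheta_0)\to-\mathbf J^+\mathbf e(G).$$

Insert this in (5) and repeat the argument along any sequence $s^{(n)}\to s$ in $\mathcal I$. It gives $\sqrt n(\check\tau-\tau)(s^{(n)})\to(\mathcal LG)(s)$, where $\mathcal L$ is a bounded linear map into the continuous functions on $\mathcal I$. The convergence is therefore uniform on $\mathcal I$. The central limit theorem for $\hat C$ and the extended continuous mapping theorem (van der Vaart and Wellner, 1996, Theorem 1.11.1) complete the proof. ∎

### A.4 The General Models

**Proof of Theorem 5(a).** Construct $S_1,\dots,S_p$ as in (10), so that $\langle S_jx,S_ly\rangle=\langle x,y\rangle$ for $j\ne l$. Given $j$ and $k$, choose a third index $l$. Then $(S_j-S_k)x$ is orthogonal to $S_lH^0=\tilde H^0$, so $S_j=S_k$. If $\tilde\psi_j(s)=\tilde\psi_k(t)$, it follows that $H_{\psi_js}=H_{\psi_kt}$. By (P1), $t=\tau_{jk}(s)$. ∎

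**Proof of Theorem 5(b).** The argument is a quantitative form of the Krull–Schmidt uniqueness argument. Write $C(s,t)=A_1(s)\Gamma(s,t)A_2(t)^\top$, where $\Gamma$ is diagonal with entries $c_r(s,t)=K_r(\tau_rs,t)$. As $t$ varies, the columns of $C(s,t)$ span the range of $A_1(s)$. So $C$ determines $d$.

Let a competitor obey the constraints of $\Theta_R$, with $\epsilon=\|\tilde C-C\|_\infty$ small or zero. As in (14),

$$\Gamma(s,t)=D_1(s)\tilde\Gamma(s,t)D_2(t)^\top+O(\epsilon).$$

For a unit vector $y$, choose $r$ with $|y_r|\ge d^{-1/2}$ and put $t=\tau_rs$. This bounds $|y^\top D_1(s)|$ from below, and $D_2$ is treated in the same way. So $\Pi=D_1^{-1}$, $\Xi=D_2^\top$ and their inverses are bounded. Entrywise,

$$\begin{aligned}\Pi_{lr}(s)\,c_r(s,t)&=\tilde c_l(s,t)\,\Xi_{lr}(t)+O(\epsilon),\\ (\Pi^{-1})_{rl}(s)\,\tilde c_l(s,t)&=c_r(s,t)\,(\Xi^{-1})_{rl}(t)+O(\epsilon).\end{aligned} \tag{15}$$

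Put $G^{(1)}_{lr}=\Pi_{lr}(\Pi^{-1})_{rl}$ and $G^{(2)}_{lr}=\Xi_{lr}(\Xi^{-1})_{rl}$. These are relative gain arrays (Bristol, 1966), and all their row and column sums equal one. From (15),

$$\{G^{(1)}_{lr}(s)-G^{(2)}_{lr}(t)\}\,c_r(s,t)=O(\epsilon).$$

The function $c_r$ is bounded below on a fixed neighborhood of the graph of $\tau_r$. Any two points of $\mathcal T$ are joined by a bounded number of short steps. Hence, with $\bar G=G^{(1)}(0)$, both $G^{(1)}(s)$ and $G^{(2)}(t)$ equal $\bar G+O(\epsilon)$ uniformly.

Form a bipartite graph that joins $l$ to $r$ when $|\bar G_{lr}|\ge1/(2d^2)$. On an edge, $\Pi_{lr}$ and $\Xi_{lr}$ are bounded away from zero. By (15), $\Pi_{lr}(s)^{-1}\tilde c_l(s,t)\Xi_{lr}(t)$ is then the cross-covariance of a scalar model with bounded loadings, and it lies within $O(\epsilon)$ of $c_r$. If $\epsilon=0$, Theorem 1 gives $\tilde\tau_l=\tau_r$. Under (P1)–(P3), Theorem 3 gives $\|\tilde\tau_l-\tau_r\|_\infty=O(\epsilon)$.

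Consider a connected component of the graph with $n_1$ rows and $n_2$ columns. Subtracting its column sums from its row sums expresses $n_1-n_2$ as a signed sum of at most $d^2$ entries of $\bar G$, none of which is an edge. Thus $|n_1-n_2|\le1/2$, so $n_1=n_2$. Any matching of rows to columns within components gives the required permutation. The rate follows as in Theorem 3. ∎

**Proof of Theorem 6.** Let $Y_1(s)$ and $Y_2(t)$ be the bounded signal terms in (7). Let $\phi_{st}$ be their joint characteristic function, with marginals $\alpha_s$ and $\beta_t$. These are entire functions of exponential type.

Near the origin, divide the joint characteristic function of $\{X_1(s),X_2(t)\}$ by the product of its marginals. The noise cancels. Two models with the same pairwise laws therefore satisfy

$$\phi_{st}(z,w)\,\tilde\alpha_s(z)\,\tilde\beta_t(w)=\tilde\phi_{st}(z,w)\,\alpha_s(z)\,\beta_t(w) \tag{16}$$

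near the origin, and hence on $\mathbb C^2$.

Fix $s$ and take $t=\tau(s)$. An injective Borel map between standard Borel spaces has a Borel inverse on its image, so $Y_1(s)=f\{Y_2(t)\}$ for a bounded Borel function $f$. For any $z_0\in\mathbb C$, the function $\phi_{st}(z_0,\cdot)$ is the Fourier transform of the nonzero measure $e^{iz_0f(y)}P\{Y_2(t)\in dy\}$. We can thus choose $w$ with $\phi_{st}(z_0,w)\tilde\beta_t(w)\ne0$.

By (16), $\tilde\alpha_s$ vanishes at $z_0$ to at least the order that $\alpha_s$ does. Taking $t=\tilde\tau(s)$ and exchanging the models gives the reverse inequality. Hadamard's factorization theorem yields $\tilde\alpha_s(z)=e^{icz}\alpha_s(z)$, where $c$ is the difference of the two means. The same argument applies to $\beta_t$.

By (16), the signal pairs of the two models now have the same law up to translation, for every $(s,t)$. At $t=\tilde\tau(s)$, the two signals of the second model are functions of each other. The same then holds almost surely for $Y_1(s)$ and $Y_2(t)$. So $Z\{\tau(s)\}$ and $Z\{\tilde\tau(s)\}$ generate the same $\sigma$-field modulo null sets, and $\tilde\tau(s)=\tau(s)$. ∎
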